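\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Projections in Carnot groups]{On the Hausdorff dimension of projections in Carnot groups and the Kakeya conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Marstrand's projection theorem, for measures and generic vertical hyperplanes, holds in all step two Carnot groups of rank $n$ if and only if the Kakeya conjecture, in its positive length form, holds in $\R^n$. We obtain the projection theorem unconditionally when the rank is at most three, when the second layer has dimension at most two, and in all M\'etivier groups.
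\end{abstract}
\maketitle

\section{Introduction}

For hyperplanes, the projection theorem of Marstrand \cite{Mar54} and Mattila \cite{Mat75} can be stated as follows, see \cite[Chapter 9]{Mat95}.

\begin{thm}\label{Marstrand}
Let $0<\alpha\le n-1$ and let $\mu$ be a compactly supported Borel measure on $\R^n$ with $\mu(B(x,r))\le Cr^\alpha$ for all balls. Then almost every hyperplane $W$ satisfies $\dim_E P_W(B)\ge\alpha$ for all Borel sets $B$ with $\mu(B)>0$.
\end{thm}

Here $\dim_E$ is the Euclidean Hausdorff dimension and $P_W$ is the nearest point projection. Our subject is the same statement in a Carnot group of step two. So let $G=\R^n\times\R^k$ with the product
\[
(z,t)(z',t')=(z+z',\,t+t'+\tfrac12[z,z']),
\]
where $[\cdot,\cdot]$ is bilinear and skew-symmetric, and its values span $\R^k$. The number $n$ is the \emph{rank} of $G$. We put
\[
\kappa=\max_{v\in\R^n}\rank\,[v,\cdot]\le\min\{n-1,k\}.
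\]
Let $\dim$ be the Hausdorff dimension in the Carnot--Carath\'eodory metric. Then $\dim G=Q=n+2k$. For $v\in S^{n-1}$ and $s\in\R$ the vertical hyperplane $W_{v,s}=\{(z,t):\langle z,v\rangle=s\}$ has dimension $Q-1$. The nearest point projection onto it is
\[
P_{v,s}(z,t)=(z,t)\big((s-\langle z,v\rangle)v,\,0\big).
\]
The maps $P_{v,0}$ are the usual vertical projections along horizontal lines.

We say that $G$ has the \emph{Marstrand property} if Theorem \ref{Marstrand} holds in $G$. That is, if $0<\alpha\le Q-1$ and $\mu$ has compact support and $\mu(B(p,r))\le Cr^\alpha$, then for almost all $(v,s)$,
\[
\dim P_{v,s}(B)\ge\alpha\quad\text{for all Borel sets $B$ with }\mu(B)>0.
\]
By Frostman's lemma this gives, for every Borel set $A\subset G$,
\begin{equation}\label{sets}
\dim P_{v,s}(A)\ge\min\{\dim A,Q-1\}\quad\text{for almost all }(v,s).
\end{equation}

We use the Kakeya conjecture in the following form.

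\smallskip
\noindent$\K(n)$: \emph{If $E\subset\R^n$ is a Borel set, and the directions of the lines meeting $E$ in positive length form a set of positive measure, then $\dim_EE=n$.}
\smallskip

This contains the statement about sets with a unit segment in every direction. By the usual pigeonholing over dyadic scales, it follows from the discretized conjecture: for every $\e>0$ there is $M$ such that for small $\delta$,
\begin{equation}\label{WZ}
\Leb^n\Big(\bigcup_TY(T)\Big)\ge\delta^\e\lambda^M\sum_T\Leb^n(T).
\end{equation}
Here $T$ runs through $\delta$-tubes in the unit ball with $\delta$-separated directions, and $Y(T)\subset T$ satisfies $\Leb^n(Y(T))\ge\lambda\Leb^n(T)$. The estimate \eqref{WZ} is due to C\'ordoba \cite{Co77} for $n=2$ and to Wang and Zahl \cite[Theorem 1.2]{WZ25} for $n=3$.

Let $G_\ell$ be the group with $n=\ell+1$, $k=\ell$ and
\[
[(x,y),(x',y')]=xy'-x'y,\qquad x,x'\in\R,\ y,y'\in\R^\ell.
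\]
Thus $G_1$ is the first Heisenberg group. The free step two group of rank $n$ has $[z,z']=z\wedge z'$. Our main result is the following.

\begin{thm}\label{main}
For every $\ell\ge1$ the following are equivalent.
\begin{itemize}
\item[(1)] The Kakeya conjecture $\K(\ell+1)$ holds.
\item[(2)] Every step two Carnot group with $\kappa\le\ell$ has the Marstrand property.
\item[(3)] The free step two group of rank $\ell+1$ has the Marstrand property.
\item[(4)] The group $G_\ell$ has the Marstrand property.
\end{itemize}
\end{thm}

Recall that $G$ is a \emph{M\'etivier group} if $[v,\cdot]$ is onto for every $v\ne0$. All groups of Heisenberg type are M\'etivier groups. Unconditionally we have

\begin{thm}\label{uncond}
A step two Carnot group has the Marstrand property, and hence satisfies \eqref{sets}, in each of the following cases.
\begin{itemize}
\item[(1)] $\kappa\le2$. This includes $n\le3$ and $k\le2$, and so all such groups of topological dimension at most $6$.
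\item[(2)] It is a M\'etivier group.
\end{itemize}
\end{thm}

Part (1) is Theorem \ref{main} combined with the theorem of Wang and Zahl. For $G_2$ and for the free group of rank three it implies $\K(3)$ in turn.

The obstruction remains if one asks only about sets, or uses hyperplanes through the origin:

\begin{thm}\label{box}
Suppose that \eqref{sets} holds for all Borel sets in $G_\ell$, or that it holds with $s=0$ for almost all $v$. Then every bounded subset of $\R^{\ell+1}$ containing a unit segment in every direction has box dimension $\ell+1$.
\end{thm}

The two problems are linked because moving the target hyperplane shears the balls in it. On a small piece of $G$ the projections then look like the maps $(X,Y)\mapsto X+\sigma Y$, whose images are the slices of a union of lines. To pass from projections to Kakeya sets, we insert a compressed family of lines between the scales $\delta$ and $\delta^2$.

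For the converse we estimate the mass of the pieces of length $r$ of the preimage of a $\delta$-ball. If the hyperplane is at distance about $r$, an $L^2$ estimate controls the pairs of points at distance about $r$. The Kakeya conjecture then lets us move the hyperplane further away without increasing the mass, after which the $L^2$ estimate applies to longer pieces. The proof alternates these two steps.

Harris and Mattila \cite{HM26} studied projections in the parabolic space, where the bracket is zero. There \eqref{sets} fails, see \cite[Section 4]{HM26}, and their main theorems concern non-homogeneous planes. They point out that the projections given by the group structure are the more natural ones in homogeneous groups; see also the survey \cite{Mat26}.

In Heisenberg groups these projections were introduced into dimension theory in \cite{BDFMT13} and \cite{BFMT12}. The inequality \eqref{sets} in $G_1$ with $s=0$ is part of \cite[Conjecture 1.5]{BDFMT13}. The work closest to ours is that of F\"assler and Orponen \cite{FO23}, who proved it for $\dim A\in[0,2]\cup\{3\}$. Harris treated $\dim A>3$ in \cite{Ha25} and packing dimension in \cite{Ha24}. The use of an $L^2$ bound together with a restricted projection theorem goes back to \cite{FO23}. Related maps in jet space groups were studied in \cite{Ju18}. Connections between projections and special Kakeya problems appear in \cite{KOV17} and \cite{Li22}, and an equivalence of a different kind, about projections of Kakeya sets, is in \cite{Yu17}. Viewing a Kakeya set through the slices $X+\sigma Y$ is due to Bourgain \cite{Bo99}.

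\section{Preliminaries}

We work with
\[
d(p,q)=\|p^{-1}q\|,\qquad\|(z,t)\|=\sqrt{|z|^2+|t|}.
\]
This is a symmetric left invariant quasi-metric, comparable to the Carnot--Carath\'eodory metric. The dilations $(z,t)\mapsto(rz,r^2t)$ are automorphisms which multiply $d$ by $r$. Lebesgue measure is a Haar measure, and balls of radius $r$ have measure $cr^Q$. All balls are closed. We write $p=(z_p,t_p)$ and
\[
c_\alpha(\mu)=\sup_{p,r}r^{-\alpha}\mu(B(p,r)).
\]
The notation $a\lesssim b$ means $a\le Cb$, where $C$ does not depend on the scales involved.

Let $p^{-1}q=(\zeta,\tau)$, $h=s-\langle z_p,v\rangle$ and $x=\langle\zeta,v\rangle$. Multiplying out $(-hv,0)(\zeta,\tau)((h-x)v,0)$ gives
\begin{equation}\label{key}
P_{v,s}(p)^{-1}P_{v,s}(q)=\big(\zeta-xv,\ \tau-(h-x/2)[v,\zeta]\big).
\end{equation}
Also, for $g\in G$,
\begin{equation}\label{transl}
P_{v,0}(gp)=g\,P_{v,-\langle z_g,v\rangle}(p).
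\end{equation}

We call a function $\psi:(0,1)\to[0,\infty)$ \emph{negligible} if $\sum_j\psi(\delta_j)<\infty$ for every sequence in $(0,1)$ which satisfies $\delta_{j+1}\le\delta_j^\gamma$ for some $\gamma>1$. Positive powers of $\delta$ are negligible. If $\psi$ is negligible, so is $\psi(\delta^c)$ for $c>0$. If $\psi$ is not negligible, there is a sequence with divergent sum for which $\gamma$ is as large and $\delta_1$ as small as we please: split a given sequence into finitely many subsequences and discard initial terms.

\section{Comparison of continuous and discrete Kakeya statements}\label{disc}

Fix $\ell\ge1$, $L\ge1$ and $\e>0$. Let $\nu$ be the law of a random pair $(X,Y)\in\R^\ell\times\R^\ell$ with $|X|,|Y|\le L$, and let $\nu_\sigma$ be the law of $X+\sigma Y$. For $0<\delta<1$ and $|\sigma|\le L$ set
\[
m(\nu)=\sup_y\nu(|Y-y|\le\delta),\qquad
F_\sigma=\{x:\nu_\sigma(B(x,\delta))\ge\delta^{-\e}m(\nu)\},
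\]
and let $F_\sigma=\emptyset$ for $|\sigma|>L$. Define
\[
\theta(\delta)=\sup_\nu\int_{-L}^L\nu_\sigma(F_\sigma)\,d\sigma.
\]
Let $\D(\ell)$ be the statement that $\theta$ is negligible for all $L$ and $\e$.

\begin{thm}\label{KD}
$\K(\ell+1)$ and $\D(\ell)$ are equivalent.
\end{thm}

The next lemma turns any $\nu$ into a family of lines in all directions. Filling up a set of directions by translates is a familiar device, see \cite{KM}. We do it by rejection sampling, so as to lose only a constant factor.

\begin{lm}\label{sample}
Given $\nu$ and $\delta$, there are a random Borel map $a:[0,1)^\ell\to\delta\Z^\ell\cap B(0,C)$ and random sets $E_\sigma\subset\R^\ell$, $1\le\sigma\le2$, with the following properties. The constant $C$ depends only on $\ell$ and $L$.
\begin{itemize}
\item[(1)] For every interval $J$ of length $\delta$, the set $\bigcup_{\sigma\in J}E_\sigma$ can be covered with $C\delta^{\e-\ell}$ balls of radius $\delta$.
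\item[(2)] For every $b\in[0,1)^\ell$ and $\sigma\in[1,2]$,
\[
\Prob(a(b)+\sigma b\in E_\sigma)\ge C^{-1}\int_{-L}^L\nu_{\sigma'}(F_{\sigma'})\,d\sigma'.
\]
\end{itemize}
\end{lm}

\begin{proof}
Write $m=m(\nu)$. If $x\in F_\sigma$ and $|\sigma-\sigma_0|\le\delta$, then $\nu_{\sigma_0}(B(x,(L+1)\delta))\ge\delta^{-\e}m$. So the union of the sets $F_\sigma$ over an interval of length $\delta$ can be covered with $\lesssim\delta^\e/m$ balls of radius $\delta$.

Let $Y'$ be the sum of $Y$ and an independent uniform point of $B(0,\delta)$. It has a density $f\le\Lambda:=m/\Leb^\ell(B(0,\delta))$. Choose a Borel function $\chi$ with values in $B(0,L)$ such that $(\chi(Y',\omega),Y')$ has the law of $(X,Y')$ when $\omega$ is an independent uniform point of $[0,1]$.

Take independent uniform random variables
\[
\omega\in[0,1],\quad \xi\in[-L-2,L],\quad w_i\in\mathcal Q=[-L-2,L+2]^\ell,\quad u_i\in[0,\Lambda],
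\]
where $i=1,2,\dots$. For $b\in[0,1)^\ell$ let $i(b)$ be the first $i$ with $u_i<f(b-w_i)$. Each trial succeeds with probability $1/(\Lambda\Leb^\ell(\mathcal Q))$. Hence $i(b)\le I:=\lceil\Lambda\Leb^\ell(\mathcal Q)\rceil$ with probability at least $1/2$, and $I\lesssim m\delta^{-\ell}$. Moreover, $Y_b=b-w_{i(b)}$ has density $f$ and is independent of $i(b)$. Put $X_b=\chi(Y_b,\omega)$.

If $i(b)\le I$, let $a(b)$ be $X_b+\xi Y_b$ rounded to $\delta\Z^\ell$. Otherwise let $a(b)=0$. In the first case, up to an error of at most $\sqrt\ell\,\delta$,
\[
a(b)+\sigma b=X_b+(\sigma+\xi)Y_b+\sigma w_{i(b)}.
\]
Let $E_\sigma$ be the closed $(L+\sqrt\ell)\delta$-neighbourhood of $\bigcup_{i\le I}(F_{\sigma+\xi}+\sigma w_i)$. Then (1) holds because $I\delta^\e/m\lesssim\delta^{\e-\ell}$. Finally, $\sigma+\xi$ is uniform on an interval of length $2L+2$ containing $[-L,L]$, which gives (2).
\end{proof}

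We now join such maps across scales. Suppose that $\delta_{j+1}\le\delta_j^\gamma$, where $\gamma=2+4\ell/\e$, and that $\delta_1$ is small. Let $a_j:[0,1)^\ell\to\delta_j\Z^\ell\cap B(0,C)$ be Borel maps. For $b\in[0,1)^\ell$ write $b=\delta_j(b_j^*+b_j)$ with $b_j^*\in\Z^\ell$ and $b_j\in[0,1)^\ell$, and define
\begin{equation}\label{defa}
a(b)=\sum_{j\ge1}\delta_ja_j(b_j),\qquad a_j^*=\sum_{i<j}\delta_ia_i(b_i).
\end{equation}
We may assume that $|a(b)|,|a_j^*|<1/10$. We have
\begin{equation}\label{expand}
a(b)=a_j^*+\delta_ja_j(b_j)+O(\delta_j^2).
\end{equation}
The vector $a_j^*$ takes at most $\prod_{i<j}\delta_i^{-2\ell}\le\delta_j^{-\e/2}$ values. We call $(a_j^*,b_j^*)$ the $j$-th \emph{address} of $b$. There are $\lesssim\delta_j^{-\ell-\e/2}$ such addresses.

If $\D(\ell)$ fails, choose $L$, $\e$ and a sequence $\delta_j$ as above with $\sum\theta(\delta_j)=\infty$. Apply Lemma \ref{sample} independently at each scale $\delta_j$, to a nearly extremal $\nu$. We get independent random pairs $(a_j,(E_{j,\sigma})_\sigma)$ which satisfy Lemma \ref{sample}(1) and, for all $b$ and all $\sigma\in[1,2]$,
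\begin{equation}\label{event}
\Prob\big(a_j(b_j)+\sigma b_j\in E_{j,\sigma}\big)\ge\theta_j,\qquad\text{where }\sum_j\theta_j=\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{KD}]
Suppose that $\D(\ell)$ fails. For fixed $(b,\sigma)$, almost surely infinitely many of the events in \eqref{event} occur. By Fubini's theorem we can fix a realization in which this is so for almost all $(b,\sigma)\in[0,1)^\ell\times[1,2]$. By \eqref{expand},
\[
a(b)+\sigma b=a_j^*+\sigma\delta_jb_j^*+\delta_j\big(a_j(b_j)+\sigma b_j\big)+O(\delta_j^2).
\]
Fix an address, and let $\sigma$ range over an interval of length $\delta_j^2$. The points $(a(b)+\sigma b,\sigma)$ for which the $j$-th event occurs can then be covered with $\lesssim\delta_j^{\e-\ell}$ balls of radius $\delta_j^2$. Summing over addresses and intervals, we need $\lesssim(\delta_j^2)^{-(\ell+1)+\e/4}$ balls. The upper limit of these unions of balls is a Borel set of dimension at most $\ell+1-\e/4$. For almost every $b$ it contains almost all of a segment with direction $(b,1)$. So $\K(\ell+1)$ fails.

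Conversely, assume $\D(\ell)$ and let $E$ be as in $\K(\ell+1)$. Write $E_\sigma=\{x:(x,\sigma)\in E\}$. By the measurable selection theorem there are $L$, a Borel set $B\subset B(0,L)$ of positive measure, and a Borel map $a:B\to B(0,L)$ with
\[
c:=\int_{-L}^L\nu_\sigma(E_\sigma)\,d\sigma>0,
\]
where $\nu$ is the law of $(a(b),b)$ for $b$ uniform in $B$. At scale $\delta$ we have $m(\nu)\lesssim\delta^\ell$.

Suppose that $\dim_EE<\beta<\ell+1$. Choose $\gamma>1$ and $\e>0$ with $\gamma\beta\le\ell+1-2\e$, and put $\delta_j=2^{-\gamma^j}$. Given $j_0$, cover $E$ with balls $H_i$ such that $d_E(H_i)\le\delta_{j_0}$ and $\sum d_E(H_i)^\beta\le1$, where $d_E$ is the diameter. At most $\delta_j^{-\gamma\beta}$ of the diameters lie in $(\delta_{j+1},\delta_j]$. Such a ball has nonempty slices only for $\sigma$ in an interval of length $\delta_j$. Each slice either lies in the set $F_\sigma$ of scale $\delta_j$, or has $\nu_\sigma$ measure $\lesssim\delta_j^{\ell-\e}$. Therefore
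\[
c\le\sum_{j\ge j_0}\big(\theta(\delta_j)+C\delta_j^\e\big),
\]
which is false for large $j_0$.
\end{proof}

\section{Projections in the groups $G_\ell$ and in free groups}\label{necess}

Let $a$ be as in \eqref{defa}. In $G_\ell$ define
\[
p(b)=\big((1,a(b)),\ b+a(b)/2\big),\qquad b\in[0,1)^\ell.
\]
Let $\mu$ be the image of Lebesgue measure under the injective Borel map $p$. Writing $\Delta$ for the difference of the values at $\tilde b$ and at $b$, we have
\[
p(b)^{-1}p(\tilde b)=((0,\Delta a),\Delta b).
\]
Hence $c_{2\ell}(\mu)<\infty$. Note that $2\ell\le3\ell=Q-1$.

Write $v=(v_0,v')\in\R\times\R^\ell$, and consider the nonempty open set
\[
U=\{(v,s):v_0>1/2,\ 0.6<v_0(v_0-s)<0.9\}.
\]
For $(v,s)\in U$ put
\[
\sigma_j=\frac1{v_0\,(v_0-s+\langle a_j^*,v'\rangle)}\in[1,2].
\]
This depends on $b$ only through $a_j^*$.

Suppose that $b$ and $\tilde b$ have the same $j$-th address. Then $\Delta b=\delta_j\Delta b_j$ and $\Delta a=\delta_j\Delta a_j+O(\delta_j^2)$. In \eqref{key} we have $[v,\zeta]=v_0\Delta a$ and $(h-x/2)v_0=-1/\sigma_j+O(\delta_j)$. So
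\begin{equation}\label{shear}
P_{v,s}(p(b))^{-1}P_{v,s}(p(\tilde b))=\Big(O(\delta_j),\ \frac{\delta_j}{\sigma_j}\big(\Delta a_j+\sigma_j\Delta b_j\big)+O(\delta_j^2)\Big).
\end{equation}

Suppose that we are given sets $E_{j,\sigma}$. Call $b$ \emph{$j$-good} for $(v,s)$ if $E_{j,\sigma_j}$ can be covered with $C\delta_j^{\e-\ell}$ balls of radius $\delta_j$ and contains $a_j(b_j)+\sigma_jb_j$. By \eqref{shear} and the count of addresses, the points $P_{v,s}(p(b))$ with $j$-good $b$ can be covered with $\lesssim\delta_j^{-2\ell+\e/2}$ sets of diameter $\lesssim\delta_j$. Consequently
\begin{equation}\label{small}
\dim P_{v,s}\big(\{p(b):b\text{ is $j$-good for infinitely many }j\}\big)\le2\ell-\e/2.
\end{equation}

\begin{proof}[Proof that (4) implies (1) and (3) implies (1) in Theorem \ref{main}]
Suppose that $\K(\ell+1)$ fails. Then $\D(\ell)$ fails, and we use the random construction \eqref{event}. Fix $b$ and $(v,s)\in U$. The number $\sigma_j$ is determined by the stages before $j$. Conditionally on these, $b$ is $j$-good with probability at least $\theta_j$. By L\'evy's conditional Borel--Cantelli lemma, $b$ is almost surely $j$-good for infinitely many $j$. Fix a realization in which this holds for almost all $(b,v,s)$. For almost all $(v,s)\in U$, the Borel set in \eqref{small} then has full $\mu$ measure. So $G_\ell$ does not have the Marstrand property.

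The free group of rank $\ell+1$ has second layer $\R^\ell\oplus\Lambda^2\R^\ell$. Forgetting the second summand, whose dimension we call $k'$, is a homomorphism onto $G_\ell$ which commutes with every $P_{v,s}$. The product of $\mu$ with Lebesgue measure on a cube in $\Lambda^2\R^\ell$ has finite $c_{2\ell+2k'}$, and $2\ell+2k'\le Q-1$. A bounded part of the preimage of a $\delta$-ball of $G_\ell$ can be covered with $\lesssim\delta^{-2k'}$ balls of radius $\delta$. So for almost all $(v,s)\in U$, a set of full measure has a projection of dimension at most $2\ell+2k'-\e/2$. Hence the free group does not have the Marstrand property either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{box}]
Let $E$ be a bounded set with a unit segment in every direction and with lower box dimension less than $\ell+1-3\e$. Dilate it and take the union of finitely many vertical translates. We may then assume that for every $b\in[0,1)^\ell$ it contains a segment $\{(a_0(b)+\sigma b,\sigma):1\le\sigma\le2\}$ with $|a_0(b)|\le C$.

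Choose $\delta_j$ as before \eqref{defa}, and so that the $\delta_j$-neighbourhood of $E$ has volume $\lesssim\delta_j^{3\e}$. On each cube of the $\delta_j$-grid let $a_j$ be a fixed value of $a_0$ on that cube, rounded to $\delta_j\Z^\ell$. Put $E_{j,\sigma}=\{a_j(b)+\sigma b:b\in[0,1)^\ell\}$. By Fubini's theorem, $E_{j,\sigma}$ can be covered with $C\delta_j^{\e-\ell}$ balls of radius $\delta_j$ for all $\sigma\in[1,2]$ outside a set $S_j$ of length $\lesssim\delta_j^{2\e}$.

There are at most $\delta_j^{-\e/2}$ values of $a_j^*$, and $\partial\sigma_j/\partial s\ge1/2$. So the set of $(v,s)\in U$ for which some $\sigma_j$ lies in $S_j$ has measure $\lesssim\delta_j^\e$. Thus for almost all $(v,s)\in U$, every $b$ is $j$-good for all large $j$. The Borel set $A=p([0,1)^\ell)$ has $\dim A\ge2\ell$, while by \eqref{small} these projections of $A$ have dimension at most $2\ell-\e/2$. Hence \eqref{sets} fails. By \eqref{transl} and Fubini's theorem, for some $g$ we also have $\dim P_{v,0}(gA)\le2\ell-\e/2$ for a set of $v$ of positive measure.
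\end{proof}

\section{Projections in M\'etivier groups}\label{Met}

The four lemmas of this section hold in every step two Carnot group. Let $0<\alpha<Q-1$, and let $\mu$ be a compactly supported probability measure with $c_\alpha(\mu)<\infty$. For $\delta,r>0$ define the tube
\[
T_r(p)=T_r(p,v,s)=\{q:d(P_{v,s}p,P_{v,s}q)\le\delta,\ |\langle z_q-z_p,v\rangle|\le r\}.
\]
For fixed $(v,s)$, we have $q\in T_r(p)$ if and only if $p\in T_r(q)$.

Given $R>0$, choose independently $p$ with law $\mu$, $v$ uniform in $S^{n-1}$, and $h$ uniform in $[4R,8R]$. Put $s=\langle z_p,v\rangle+h$. We write $\Prob_R$ and $\mathbf E_R$ for the corresponding probability and expectation, and
\[
f(r,R,m)=\Prob_R\big(\mu(T_r(p))>m\big).
\]
This also depends on $\delta$.

\begin{lm}\label{reduce}
Suppose that $\delta\mapsto f(1,1,\delta^{\alpha-\eta})$ is negligible for all $\alpha$ and $\mu$ as above and all $\eta>0$. Then $G$ has the Marstrand property.
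\end{lm}

\begin{proof}
Suppose first that $\mu$ lives on a set of diameter at most $1$. Then $\mu(T_1(p))$ is the mass which the projected measure gives to $B(P_{v,s}p,\delta)$. Apply the Borel--Cantelli lemma along $\delta_j=2^{-\gamma^j}$, and let $\gamma\to1$ and $\eta\to0$. We find that $\Prob_1$-almost surely the lower local dimension of the projected measure at $P_{v,s}p$ is at least $\alpha$. By dilation, the same holds $\Prob_R$-almost surely if the diameter is at most $R$.

In general, for each $R=2^i$, $i\in\Z$, split $\mu$ into finitely many restrictions to sets of diameter at most $R$. The points where a measure has lower local dimension at least $\alpha$ meet every set of dimension less than $\alpha$ in a null set. The intervals $[4R,8R]$ cover $(0,\infty)$. So for almost all $(v,s)$ and all Borel sets $E$ with $\dim E<\alpha$,
\[
\mu(\{p:P_{v,s}p\in E,\ \langle z_p,v\rangle<s\})=0.
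\]
Since $P_{-v,-s}=P_{v,s}$, the same holds with $\langle z_p,v\rangle>s$. Also $\mu(W_{v,s})=0$ for almost all $(v,s)$. This proves the claim for $\alpha<Q-1$. The case $\alpha=Q-1$ follows by letting $\alpha$ increase to $Q-1$.
\end{proof}

Let $X_i$ be the left invariant vector field with $X_i(0)=\partial_{z_i}$, and let $H=-\sum_iX_i^2$. With $\varphi$ the standard Gaussian density on $\R^n$, put
\[
Ag(p)=\int_{\R^n}g(p(\zeta,0))\,\varphi(\zeta)\,d\zeta.
\]

\begin{lm}\label{smooth}
For $g,g'\in L^2(G)$,
\[
|\langle g,Ag'\rangle|\lesssim\|(1+H)^{-1/4}g\|_2\,\|(1+H)^{-1/4}g'\|_2.
\]
\end{lm}

\begin{proof}
Take the Fourier transform in $t$ and fix the frequency $\lambda$. Decompose $\R^n$ orthogonally into planes on which the form $\langle\lambda,[\cdot,\cdot]\rangle$ is $b>0$ times the area form, and lines in the kernel of this form. Then $H$ is a sum, and $A$ a tensor product, of operators acting on these factors.

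On a line they are the Fourier multipliers $\xi^2$ and $e^{-\xi^2/2}$. On a plane they are the twisted Laplacian and the twisted convolution with a radial function, and both are diagonalized by the Laguerre expansion, see \cite[Chapter 1]{Th93}. On the $j$-th eigenspace, $j\ge0$, the first equals $b(2j+1)$. With $L_j$ the Laguerre polynomial and $\varrho=(2-b)/(2+b)$, the second equals
\[
\int_0^\infty e^{-u}e^{-bu/2}L_j(bu)\,du=\frac2{2+b}\,\varrho^j.
\]
By the inequality between geometric and arithmetic means,
\[
(2j+1)\varrho^{2j}\le\sum_{i=0}^{2j}\varrho^{2i}\le\frac{(2+b)^2}{8b}.
\]
So on each factor the two operators commute and satisfy $A^2\le1$ and $A^2H\le1/2$. Hence $A^2(1+H)\le1+n/2$ in the joint spectral decomposition, for every $\lambda$. The lemma follows by Plancherel's theorem.
\end{proof}

For $\rho>0$ and $|\zeta|\le2$ define
\[
N_\rho(\zeta,\tau)=\Leb^n(\{w:|w|\le\rho,\ |\tau-[w,\zeta]|\le\rho^2\}),
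\]
and let $N_\rho=0$ for $|\zeta|>2$.

\begin{lm}\label{pairs}
Let $\mu,\mu'$ be probability measures with $c_\alpha(\mu),c_\alpha(\mu')\le M$. For $0<\rho\le20$,
\[
\iint N_\rho(p^{-1}q)\,d\mu(p)\,d\mu'(q)\lesssim M\rho^{\alpha+1}.
\]
\end{lm}

\begin{proof}
Let $\phi=\rho^{-Q}1_{B(0,C\rho)}$, where $C$ is a large constant depending on $G$. Put $g(p')=\int\phi(p^{-1}p')\,d\mu(p)$, and define $g'$ from $\mu'$ in the same way. Then $\langle g,Ag'\rangle=\iint\Phi(p^{-1}q)\,d\mu(p)\,d\mu'(q)$, where
\[
\Phi(\zeta,\tau)=\iiint\phi(\omega,t)\,\phi\big((\zeta,\tau)^{-1}(\omega,t)(\zeta',0)\big)\,\varphi(\zeta')\,d\zeta'\,d\omega\,dt.
\]
Substitute $\zeta'=\zeta-\omega+\omega'$ and $\omega=2w-\omega'$. The argument of the second factor becomes
\[
\big(\omega',\ t-\tau+[w,\zeta]+\tfrac12[\omega,\omega']\big).
\]
Suppose that $|\zeta|\le2$, $|\omega'|\le\rho$, $|t|\le\rho^2$, and that $w$ lies in the set defining $N_\rho$. Then both factors $\phi$ equal $\rho^{-Q}$, and $\varphi(\zeta')\gtrsim1$. Thus $\Phi\gtrsim\rho^{-Q}N_\rho$.

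We have $\|g\|_1\lesssim1$, $\|g\|_\infty\lesssim M\rho^{\alpha-Q}$, and $\int_{B(p,r)}g\lesssim Mr^\alpha$ for $r\ge\rho$. The kernel of $e^{-uH}$ is the $L^1$-normalized dilate by $\sqrt u$ of a nonnegative Schwartz function, see \cite[Chapter 1]{FS82}. Therefore $\|e^{-uH}g\|_\infty\lesssim M\max\{\sqrt u,\rho\}^{\alpha-Q}$. Since $\alpha<Q-1$,
\[
\|(1+H)^{-1/4}g\|_2^2=\frac1{\sqrt\pi}\int_0^\infty\frac{e^{-u}}{\sqrt u}\,\langle e^{-uH}g,g\rangle\,du\lesssim M\rho^{\alpha-Q+1}.
\]
The same holds for $g'$, and Lemma \ref{smooth} completes the proof.
\end{proof}

\begin{lm}\label{kernel}
Let $\delta\le1$, and fix $p,q$ with $p^{-1}q=(\zeta,\tau)$, $\zeta\ne0$. Let $v$ and $h$ be random as above, with $R=1$. The probability that $q\in T_1(p)$ is zero if $|\zeta|>2$, and is always
\[
\lesssim\Leb^{n-1}\big(\{w\in\zeta^\perp:|w|\le9\min\{1,\delta/|\zeta|\},\ |\tau-[w,\zeta]|\le\delta^2\}\big).
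\]
\end{lm}

\begin{proof}
Put $x=\langle\zeta,v\rangle$ and $u=(h-x/2)v$. If $q\in T_1(p)$, then by \eqref{key},
\[
|x|\le1,\qquad|\zeta-xv|\le\delta,\qquad|\tau-[u,\zeta]|\le\delta^2.
\]
In particular $|\zeta|\le2$ and $3\le h-x/2\le9$. By polar coordinates, the law of $u$ restricted to this event has bounded density on $\R^n$. The component $w$ of $u$ orthogonal to $\zeta$ satisfies $[w,\zeta]=[u,\zeta]$ and $|w|=|u|\,|\zeta-xv|/|\zeta|$. Integrating out the other component gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uncond}(2)]
By Lemma \ref{reduce} and Markov's inequality it suffices to show that $\mathbf E_1\,\mu(T_1(p))\lesssim\delta^\alpha\log(1/\delta)$. Pairs with $|\zeta|\le\delta^2$ and $q\in T_1(p)$ have $d(p,q)\lesssim\delta$, so they contribute $\lesssim\delta^\alpha$. We show that the pairs with $r/2<|\zeta|\le r$ contribute $\lesssim\delta^\alpha$ whenever $\delta^2\le r\le2$. For these $\zeta$, the map $w\mapsto[w,\zeta]$ from $\zeta^\perp$ onto $\R^k$ has $k$ singular values comparable to $r$.

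If $r\le\delta$, the probability in Lemma \ref{kernel} is $\lesssim(\delta^2/r)^k$, and it vanishes unless $|\tau|\lesssim r$. For fixed $p$, the corresponding points $q$ can be covered with $\lesssim(r/\delta^2)^k$ balls of radius $\delta$. This gives the bound.

If $r>\delta$, the probability is $\lesssim(\delta/r)^{n-1}\delta^k$, and it vanishes unless $|\tau|\lesssim\delta$. Put $\rho=\delta/r$. For a small constant $c$, we have $N_\rho(\zeta,\tau)\gtrsim\rho^{n+k}$ when $1/2\le|\zeta|\le1$ and $|\tau|\le c\rho$. Dilate by $1/r$, which multiplies $c_\alpha$ by $r^\alpha$, and apply Lemma \ref{pairs} with $\mu'$ a central translate of $\mu$. For every $\tau_0\in\R^k$ we get
\[
(\mu\times\mu)(\{r/2<|\zeta|\le r,\ |\tau-\tau_0|\le cr\delta\})\lesssim r^\alpha\rho^{\alpha+1-n-k}=\delta^\alpha\rho^{1-n-k}.
\]
We need $\lesssim r^{-k}$ values of $\tau_0$. So the contribution is
\[
\lesssim\rho^{n-1}\delta^k\,r^{-k}\,\delta^\alpha\rho^{1-n-k}=\delta^\alpha.\qedhere
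\]
\end{proof}

\section{Proof of Theorem \ref{main}}

In Theorem \ref{main}, (2) contains (3) and (4), and each of these implies (1) by Section \ref{necess}. It remains to prove that (1) implies (2). So let $G$ have $\kappa\le\ell$, and keep the notation of Section \ref{Met}. Constants may now depend on $c_\alpha(\mu)$.

The first lemma lengthens the tube while the hyperplane stays in place.

\begin{lm}\label{far}
For $\delta\le r\le R$,
\[
\mathbf E_R\,\mu(T_R(p)\setminus T_r(p))\lesssim(\delta R/r)^\alpha.
\]
\end{lm}

\begin{proof}
Dilation by $1/R$ multiplies $c_\alpha(\mu)$ by $R^\alpha$ and preserves $\delta/r$. So it is enough to prove the bound $c_\alpha(\mu)(\delta/r)^\alpha$ when $R=1$. Put $\rho=20\delta/r$. Only pairs with $r<|\zeta|\le2$ contribute. For these, the set in Lemma \ref{kernel} lies in $B(0,\rho/2)$. Adding to it all multiples of $\zeta$ of length at most $\rho/2$ gives a subset of the set defining $N_\rho(\zeta,\tau)$. So the probability that $q\in T_1(p)$ is $\lesssim\rho^{-1}N_\rho(\zeta,\tau)$. Now apply Lemma \ref{pairs}.
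\end{proof}

The second lemma moves the hyperplane while the length of the tube stays fixed.

\begin{lm}\label{move}
Let $\e>0$, and let $\theta$ be as in Section \ref{disc}, with a constant $L$ depending only on $G$. If $\delta$ is small, $\delta\le r\le R/4$, $R\le1$ and $m>0$, then
\[
f(r,R,\delta^{-3\e}m)\le\tfrac43f(r,r,m)+C\theta(\delta/R)+C\delta^\e.
\]
\end{lm}

\begin{proof}
We prove the inequality conditionally on $v$. Write $z=xv+y$ with $y\in v^\perp$. Partition $G$ into \emph{columns}, in which $x$ ranges over an interval $[x_0,x_0+r)$ and $y$ over a cube of diameter $c\delta$ with centre $y_0$. Here $c$ is a small constant. On a column define $Z=[v,y-y_0]$, and define $t_0$ by
\[
(y_0,0)^{-1}P_{v,0}(p)=(y-y_0,t_0(p)).
\]
Since $P_{v,s}(p)=P_{v,0}(p)(sv,0)$, two points $p,q$ of the column satisfy
\begin{equation}\label{col}
P_{v,s}(p)^{-1}P_{v,s}(q)=\big(\Delta y,\ \Delta t_0-s\Delta Z+O(c^2\delta^2)\big),
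\end{equation}
where $\Delta$ denotes the difference of the values at $q$ and $p$.

\emph{Step 1: a nearby hyperplane.} If $p$ is in the column and $s_0\in x_0+[5r,8r]$, then $s_0-\langle z_p,v\rangle\in[4r,8r]$. For each column choose such an $s_0$ for which the set of its points with $\mu(T_r(p,v,s_0))>m$ has at most the average measure. Remove these points, and let $\tilde\mu$ be the restriction of $\mu$ to the rest. The total mass removed is at most $\frac43$ times the conditional value of $f(r,r,m)$.

Put $S=t_0-s_0Z$. By \eqref{col}, two points of a column with $|\Delta S|\le c\delta^2$ lie in each other's tubes $T_r(\cdot,v,s_0)$. Hence
\begin{equation}\label{light}
\tilde\mu(\{p\text{ in the column}:S(p)\in B\})\lesssim m
\end{equation}
for every set $B\subset\R^k$ of diameter $\lesssim\delta^2$.

\emph{Step 2: the Kakeya estimate.} The vector $Z$ lies in $V=[v,\R^n]$, which we identify with a subspace of $\R^\ell$. Write $S=S'+S''$ with $S'\in V$ and $S''\in V^\perp\subset\R^k$. Partition each column into \emph{boxes}, in which $S'$ ranges over a cube of side $R\delta$ with centre $S_0'$, and $S''$ over a cube of side $\delta^2$. On a box $E$ with $\tilde\mu(E)>0$ put
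\[
X=\frac Z\delta,\qquad Y=\frac{S'-S_0'}{R\delta}.
\]
These are bounded by a constant $L$ depending only on $G$. Let $\nu$ be the law of $(X,Y)$ under $\tilde\mu|_E/\tilde\mu(E)$. At the scale $\delta'=\delta/R$, \eqref{light} gives $m(\nu)\le C_1m/\tilde\mu(E)$.

The values of $s$ which occur in $f(r,R,\cdot)$ for points of this column lie in $J=x_0+[4R,9R]$. For $s\in J$ we have $s-s_0\in[2R,9R]$ and
\begin{equation}\label{pencil}
t_0-sZ=S''+S_0'-(s-s_0)\,\delta\,(X+\sigma Y),\qquad\sigma=-\frac R{s-s_0}.
\end{equation}
Here $-1/2\le\sigma\le-1/9$ and $ds/R=d\sigma/\sigma^2\le81\,d\sigma$.

Given $s$, partition the box into \emph{cells}, in which $X+\sigma Y$ ranges over a grid cube of diameter $\delta'$. Let $E_s(p)$ be the cell containing $p$. If $\tilde\mu(E_s(p))\ge C_1\delta^{-\e}m$, then $X(p)+\sigma Y(p)$ lies in the set $F_\sigma$ of scale $\delta'$, because $\delta'\ge\delta$. By the definition of $\theta$,
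\begin{equation}\label{heavy}
\frac1R\int_J\tilde\mu(\{p\in E:\tilde\mu(E_s(p))\ge C_1\delta^{-\e}m\})\,ds\lesssim\theta(\delta')\,\tilde\mu(E).
\end{equation}

\emph{Step 3: from cells to tubes.} Fix a column $\mathcal C$ and $s\in J$. By \eqref{col}, $t_0-sZ$ varies by $O(\delta^2)$ on the intersection of $\mathcal C$ with any tube $T_r(q,v,s)$. On this set $S''$ then varies by $O(\delta^2)$ and $S'$ by $O(R\delta)$, so it meets boundedly many boxes. By \eqref{pencil}, it meets boundedly many cells in each of them.

For a cell $E'$ of $\mathcal C$, let $E'^*$ consist of those $q$ for which $T_r(q)$ meets $E'$. We have just seen that these sets have bounded overlap. They lie in the union $\mathcal C^*$ of boundedly many columns near $\mathcal C$. Also $T_r(p)\subset E'^*$ for $p\in E'$. Summing over the cells with $\tilde\mu(E')<\delta^\e\mu(E'^*)$ gives
\begin{equation}\label{nbr}
\tilde\mu(\{p\in\mathcal C:\mu(T_r(p))>\delta^{-\e}\tilde\mu(E_s(p))\})\lesssim\delta^\e\mu(\mathcal C^*).
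\end{equation}

Average \eqref{nbr} over $s\in J$ and sum over the columns, using $\sum\mu(\mathcal C^*)\lesssim1$. Sum \eqref{heavy} over the boxes. Outside these exceptional events and the set removed in Step 1,
\[
\mu(T_r(p))\le C_1\delta^{-2\e}m\le\delta^{-3\e}m.
\]
This proves the lemma.
\end{proof}

\begin{proof}[Proof that (1) implies (2) in Theorem \ref{main}]
By Theorem \ref{KD}, $\theta$ is negligible. Given $\eta>0$, choose an integer $N$ and then $\e>0$ such that $(\alpha+1)/N+4N\e\le\eta$. For $0\le i\le N$ put
\[
r_i=\delta^{1-i/N},\qquad m_i=\delta^{\alpha-(\alpha+1)/N-4i\e},\qquad f_i=f(r_i,r_i,m_i).
\]
We show by induction that each $f_i$ is a negligible function of $\delta$. We only need to consider small $\delta$.

If $4\delta\le h\le8\delta$, then \eqref{key} gives $T_\delta(p)\subset B(p,C\delta)$. Hence $f_0=0$.

For $i<N$ we have $m_{i+1}\ge\delta^{-3\e}m_i+m_0$, and so
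\[
f_{i+1}\le f(r_i,r_{i+1},\delta^{-3\e}m_i)+\Prob_{r_{i+1}}\big(\mu(T_{r_{i+1}}(p)\setminus T_{r_i}(p))>m_0\big).
\]
By Lemma \ref{far} and Markov's inequality, the last term is $\lesssim\delta^{\alpha-\alpha/N}/m_0=\delta^{1/N}$. Applying Lemma \ref{move} to the first term, we obtain
\[
f_{i+1}\le\tfrac43f_i+C\theta(\delta^{(i+1)/N})+C\delta^\e+C\delta^{1/N}.
\]
This completes the induction. Since $r_N=1$ and $m_N\le\delta^{\alpha-\eta}$, the function $f(1,1,\delta^{\alpha-\eta})\le f_N$ is negligible. By Lemma \ref{reduce}, $G$ has the Marstrand property.
\end{proof}

\begin{rems}
(1) The proof of Lemma \ref{move} varies $s$ with $v$ fixed. So our positive results concern almost every vertical hyperplane or, by \eqref{transl}, the projections $P_{v,0}$ of almost every left translate. We do not prove that the Kakeya conjecture implies the statement with $s=0$ for a fixed set, although by Theorem \ref{box} that statement implies the box dimension conjecture. We also do not treat groups of higher step.

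(2) The preprint \cite{OAI26} states that every subset of $\R^4$ containing a unit segment in every direction has Hausdorff dimension four. We have not used it, because we do not know how to deduce $\K(4)$ from the statement for whole segments. With $\K(4)$, Theorem \ref{main} would give the Marstrand property for $\kappa\le3$, and so for all step two Carnot groups of topological dimension at most $8$.
\end{rems}

\end{document}
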